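\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remarks}{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\leb}{\mathcal{L}}
\DeclareMathOperator{\graph}{graph}

\title[Randomized Weierstrass-type functions: a short proof]{Dimension and occupation density of randomized Weierstrass-type functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the random series
$$f(x)=\sum_{n=0}^\infty a_n g(b_nx+\theta_n),$$
in which the coefficients $a_n$ are independent and uniform on $(-a^n,a^n)$, $0<a<1$, and $g$ is a periodic $C^1$ function with finitely many critical points per period. Romanowska proved that, almost surely, the graph of $f$ has dimension $2+\log a/\log b$ if $b_{n+1}/b_n\to b>1/a$, and the occupation measure of $f$ has an $L^2$ density if $b_{n+1}/b_n\geq b>1/a^2$. We deduce both theorems from one elementary recursive inequality. The argument also weakens the condition in the second theorem to $b>1/a$.
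\end{abstract}

\maketitle

\section{Introduction}

This paper concerns random versions of the Weierstrass function
$$W(x)=\sum_{n=0}^\infty a^n\cos(2\pi b^nx),\qquad 0<a<1,\quad ab>1.$$
Hardy \cite{hardy} showed that $W$ is nowhere differentiable for all these parameters, and Kaplan, Mallet-Paret and Yorke \cite{kmy} found that its graph has box dimension
$$D=2+\frac{\log a}{\log b}.$$
The Hausdorff dimension took much longer. For integer $b$, Bara\'nski, B\'ar\'any and Romanowska \cite{bbr} proved that it equals $D$ when $a$ is close enough to $1$ (see also Keller \cite{keller}), and Shen \cite{shen} removed the restriction on $a$. Ren and Shen \cite{renshen} treated analytic periodic functions in place of the cosine. A recent preprint of Liu \cite{liu} extends their result to real $b$, and attributes the case of the cosine with real $b$ to Iuzhakov.

Randomness allows much easier arguments. In 1998 Hunt \cite{hunt} added independent uniform phases to the terms of $W$ and obtained the dimension $D$ almost surely by the energy method. In 2013 Romanowska \cite{rom} randomized the amplitudes instead, allowing arbitrary phases and a wide class of $C^1$ functions. Lai, Lau and Zhang \cite{llz} have recently studied complex series with Steinhaus coefficients. Their main theorems assume that the generating functions are locally bi-Lipschitz, which a real periodic function never is.

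Our aim is to give a short proof of the results of \cite{rom}. Throughout,
$$f(x)=\sum_{n=0}^\infty a_n g(b_nx+\theta_n),$$
where $b_n,\theta_n\in\R$ are deterministic and the following conditions hold:
\begin{enumerate}
\item[(H1)] $0<a<1$, the random variables $a_n$ are independent, and $a_n$ is uniformly distributed on $(-a^n,a^n)$;
\item[(H2)] $g\colon\R\to\R$ is periodic and $C^1$, and each bounded interval contains only finitely many zeros of $g'$.
\end{enumerate}
We fix any compact interval $J$ of positive length and put $\graph f=\{(x,f(x)):x\in J\}$.

\begin{thmA}
Assume \textnormal{(H1)} and \textnormal{(H2)}. If $b_{n+1}/b_n\to b$ and $ab>1$, then almost surely
$$\dim_H\graph f=\dim_B\graph f=D=2+\frac{\log a}{\log b}.$$
\end{thmA}

By countable stability, the graph over the whole line then also has Hausdorff dimension $D$ almost surely.

The second result describes the occupation measure
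$$\mu(S)=\leb(\{x\in J: f(x)\in S\}),$$
where $\leb$ denotes Lebesgue measure.

\begin{thmB}
Assume \textnormal{(H1)} and \textnormal{(H2)}. If $b_{n+1}/b_n\geq b$ for all large $n$ and $ab>1$, then almost surely $\mu$ has a density in $L^2(\R)$.
\end{thmB}

\begin{remarks}
In \cite{rom} Theorem B is proved under the stronger condition $a^2b>1$. The condition $ab>1$ is reached there only when $b$ is an integer, $b_n=b^n$ and $\theta_n=0$. The statement above contains both cases. Accordingly, the following corollary no longer requires $b$ to be an integer.
\end{remarks}

\begin{corC}
Assume \textnormal{(H1)} and let $b>1/a$ be real. Almost surely, the function $\sum_{n=0}^\infty a_n\cos(2\pi b^nx)$ has a graph of Hausdorff dimension $D$ and an occupation measure with $L^2$ density.
\end{corC}

Two ideas in our proof come from \cite{rom}. First, a single coefficient $a_n$ spreads out the law of $f(x)-f(y)$, unless $g(b_nx+\theta_n)$ is close to $g(b_ny+\theta_n)$. Second, this exceptional case should be handled by moving $k$ scales at a time, with $k$ large. In \cite{rom} this is done by constructing successive coverings of planar sets by squares and partitioning the pairs $(x,y)$ according to their first non-exceptional index. Theorem B is then obtained by a separate Fourier argument, which needs the first two such indices and so leads to the condition $a^2b>1$.

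We fix $y$ instead, and consider the largest average of $\Prob(|f(x)-f(y)|\leq r)$ over an interval of length $1/b_n$. These averages satisfy the inequality \eqref{recursion}, which is solved by taking a supremum. This step replaces the planar coverings, both partitions and the Fourier estimates. Theorem A follows by taking $r=1/b_n$, and Theorem B by fixing $n$ and letting $r\to0$.

These last two deductions are classical. The first is the energy method, as in \cite{hunt,rom}. The second is the second moment argument used for local times \cite{gh} and for Bernoulli convolutions \cite{ps}. Bounds on the time that an increment spends near zero are also central to the deterministic results of \cite{keller,liu}, where they are much harder to obtain.

Section 2 contains the main estimate. Theorems A and B are deduced from it in Sections 3 and 4, and Section 5 makes the constants explicit for the cosine.

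\section{Preliminaries}

We write $|I|$ for the length of an interval $I$; all intervals below are closed. We use two standard facts about a nonempty compact set $F\subset\R^2$ (see \cite[Chapter 3 and Theorem 4.13]{falconer}). The first is that $\dim_HF\leq\underline{\dim}_BF\leq\overline{\dim}_BF$. The second is the energy criterion: if $t>0$ and $F$ carries a finite nonzero Borel measure $\nu$ with
$$I_t(\nu)=\iint|z-w|^{-t}\,d\nu(z)\,d\nu(w)<\infty,$$
then $\dim_HF\geq t$.

Under the assumptions of either theorem there are $q>1/a$ and $N$ such that $b_{n+1}/b_n\geq q$ for $n\geq N$. In particular, the $b_n$ with $n\geq N$ have the same sign. Let $T$ be a period of $g$ with this sign. Replacing $g(t)$, $b_n$, $\theta_n$ by $g(Tt)$, $b_n/T$, $\theta_n/T$ does not change $f$. So we may assume that $g$ has period $1$ and
\begin{equation}\label{gap}
aq>1,\qquad b_{n+1}\geq qb_n>0\quad\text{for } n\geq N.
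\end{equation}
Discarding a null event, we also assume that $|a_n|\leq a^n$ for all $n$. The series then converges uniformly, so $f$ is continuous in $x$ and jointly measurable in $x$ and the coefficients.

\begin{lemma}\label{level}
There is an integer $m\geq 1$ with the following property. For every $\delta>0$ there is $\epsilon>0$ such that, for all $c\in\R$ and all intervals $I$ of length $1$, the set $\{t\in I:|g(t)-c|<\epsilon\}$ can be covered by $m$ intervals of length $\delta$.
\end{lemma}

\begin{proof}
By periodicity we need only consider $I\subset[0,2]$. The zeros of $g'$ cut $[0,2]$ into compact intervals $K_1,\dots,K_m$ on which $g$ is strictly monotone. The inverses of the maps $g|_{K_i}$ are uniformly continuous. Hence there is $\epsilon>0$ such that $|s-t|\leq\delta$ whenever $s,t$ lie in the same $K_i$ and $|g(s)-g(t)|<2\epsilon$. The set in question therefore meets each $K_i$ in a set of diameter at most $\delta$.
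\end{proof}

Both theorems rest on the following estimate.

\begin{prop}\label{main}
Assume \textnormal{(H1)}, \textnormal{(H2)} and \eqref{gap}. There is $C>0$ such that for all $y\in\R$, $r>0$, $n\geq N$ and all intervals $I$ of length $1/b_n$,
$$\int_I\Prob\big(|f(x)-f(y)|\leq r\big)\,dx\leq\frac{Cr}{a^nb_n}.$$
\end{prop}

\begin{proof}
Take $m$ from Lemma \ref{level} and choose an integer $k\geq1$ with $(aq)^k\geq4m$. Put $\delta=q^{-k}$, so that $2m\delta\leq a^k/2$, and let $\epsilon$ be given by the lemma. Now fix $y$ and $r$, and define
$$p(x)=\Prob\big(|f(x)-f(y)|\leq r\big),\qquad M_n=\sup_{|I|=1/b_n}\frac1{|I|}\int_Ip(x)\,dx\quad(n\geq N),$$
the supremum being over all intervals in $\R$ of the given length. Clearly $M_n\leq1$.

Let $n\geq N$ and $|I|=1/b_n$. We split $I$ into two parts according to the size of
$$\Delta(x)=g(b_nx+\theta_n)-g(b_ny+\theta_n).$$

Suppose that $|\Delta(x)|\geq\epsilon$. We have $f(x)-f(y)=a_n\Delta(x)+Z$, where $Z$ is independent of $a_n$. Given $Z$, the inequality $|f(x)-f(y)|\leq r$ confines $a_n$ to an interval of length at most $2r/\epsilon$. The density of $a_n$ is at most $1/(2a^n)$, so $p(x)\leq r/(\epsilon a^n)$.

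The points $x\in I$ with $|\Delta(x)|<\epsilon$ are covered by $m$ intervals of length $\ell=\delta/b_n$, by Lemma \ref{level} in the variable $t=b_nx+\theta_n$. By \eqref{gap} we have $\ell\geq1/b_{n+k}$, so each of these intervals is covered by at most $2\ell b_{n+k}$ intervals of length $1/b_{n+k}$. The integral of $p$ over this part of $I$ is thus at most $2m\ell M_{n+k}$.

Adding the two parts, dividing by $|I|$ and taking the supremum over $I$, we get $M_n\leq r/(\epsilon a^n)+2m\delta M_{n+k}$. As $2m\delta\leq a^k/2$, this gives
\begin{equation}\label{recursion}
a^nM_n\leq\frac r\epsilon+\frac12\,a^{n+k}M_{n+k}.
\end{equation}
The number $M=\sup_{n\geq N}a^nM_n$ is at most $1$, and \eqref{recursion} shows that $M\leq r/\epsilon+M/2$. Hence $M\leq2r/\epsilon$, which is the assertion with $C=2/\epsilon$.
\end{proof}

\section{Hausdorff dimension}

Here we prove Theorem A. Note that $a=b^{D-2}$ and $1<D<2$. It suffices to show that $\overline{\dim}_B\graph f\leq D$ and that $\dim_H\graph f\geq D$ almost surely.

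\subsection{Upper bound}
Let $0<\beta<2-D$. Being bounded and Lipschitz, $g$ satisfies $|g(s)-g(t)|\leq L|s-t|^\beta$ for some $L$ and all $s,t\in\R$. Therefore
$$|f(x)-f(y)|\leq L|x-y|^\beta\sum_{n=0}^\infty a^n|b_n|^\beta.$$
The series converges by the ratio test, since $ab^\beta<1$. So for $0<r<1$ the part of the graph over an interval of length $r$ is covered by $O(r^{\beta-1})$ squares of side $r$, and the graph over $J$ by $O(r^{\beta-2})$ such squares. Thus $\overline{\dim}_B\graph f\leq2-\beta$, and we let $\beta\to2-D$.

\subsection{Lower bound}
Let $0<t<D$, and let $\nu$ be the image of Lebesgue measure on $J$ under $x\mapsto(x,f(x))$. Denote by $\rho(x,y)$ the distance between $(x,f(x))$ and $(y,f(y))$. Since $1/b_n$ decreases to $0$ for $n\geq N$,
$$\rho(x,y)^{-t}\leq b_N^t+\sum_{n\geq N}b_{n+1}^t\,\mathbf{1}_{\{\rho(x,y)\leq1/b_n\}}.$$
If $\rho(x,y)\leq1/b_n$, then $|f(x)-f(y)|\leq1/b_n$ and $x$ lies in one of the two intervals of length $1/b_n$ with endpoint $y$. Tonelli's theorem and Proposition \ref{main} with $r=1/b_n$ give
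$$\E I_t(\nu)=\int_J\int_J\E\big[\rho(x,y)^{-t}\big]\,dx\,dy\leq|J|^2b_N^t+2C|J|\sum_{n\geq N}\frac{b_{n+1}^t}{a^nb_n^2}.$$
The ratio of consecutive terms of the last series tends to $b^{t-2}/a=b^{t-D}<1$, so the series converges. Hence almost surely $I_t(\nu)<\infty$, and $\dim_H\graph f\geq t$ by the energy criterion. Letting $t\to D$ along a sequence proves Theorem A. \qed

\section{Proof of Theorem B}

For $r>0$ put $h_r(u)=\mu([u,u+r])/r$. The set of $u$ for which $[u,u+r]$ contains both $f(x)$ and $f(y)$ has measure at most $r$, and is empty unless $|f(x)-f(y)|\leq r$. Thus, by Tonelli's theorem,
\begin{equation}\label{second}
\E\|h_r\|_2^2\leq\frac1r\int_J\int_J\Prob\big(|f(x)-f(y)|\leq r\big)\,dx\,dy.
\end{equation}
Cover $J$ by finitely many intervals of length $1/b_N$. Proposition \ref{main} with $n=N$ then bounds the right-hand side by a constant independent of $r$. By Fatou's lemma,
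$$H=\liminf_{j\to\infty}\|h_{1/j}\|_2<\infty\quad\text{almost surely}.$$

Fix an outcome with $H<\infty$. If $\varphi$ is continuous with compact support, then by uniform continuity
$$\int\varphi(u)h_r(u)\,du=\int\Big(\frac1r\int_{v-r}^v\varphi(u)\,du\Big)d\mu(v)\longrightarrow\int\varphi\,d\mu\qquad(r\to0).$$
The Cauchy--Schwarz inequality now yields $|\int\varphi\,d\mu|\leq H\|\varphi\|_2$. By the Riesz representation theorem there is $h\in L^2(\R)$, with $\|h\|_2\leq H$, such that $\int\varphi\,d\mu=\int\varphi h\,du$ for all these $\varphi$. So $h$ is a density of $\mu$. \qed

\section{Example: the cosine series}

Take $g(t)=\cos2\pi t$ and $b_n=b^n$ with real $b>1/a$. Condition (H2) holds, so Theorems A and B apply for any phases $\theta_n$. The case $\theta_n=0$ is Corollary C.

In this example all constants can be written down. We may take $N=0$, $q=b$ and $m=4$. If $s,t$ lie in the same interval of monotonicity of $g$, then
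$$|g(s)-g(t)|=2\,|\sin\pi(s+t)|\,|\sin\pi(s-t)|\geq2\sin^2\pi(s-t)\geq8|s-t|^2.$$
So Lemma \ref{level} holds with $\epsilon=4\delta^2$, and Proposition \ref{main} holds with $C=b^{2k}/2$ for any integer $k$ such that $(ab)^k\geq16$. For $J=[0,1]$, inequality \eqref{second} and Fatou's lemma show that the occupation density $h$ satisfies
$$\E\|h\|_2^2\leq\tfrac12\,b^{2k},$$
whatever the phases are.

\end{document}
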